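\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gr}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The dimension of the exceptional realizations\\ of a graph by lines in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A realization of a graph $G$ on $n$ vertices assigns distinct lines in $3$-space to the vertices, so that adjacent vertices receive lines that meet. It is \emph{exceptional} if its lines are neither all concurrent nor all coplanar. Raz proved that the exceptional realizations of a non-complete graph have dimension less than $2n+3$ exactly when the graph is $3$-connected and redundantly rigid. We determine this dimension for every graph, over both $\C$ and $\R$. For a non-complete rigid graph it is
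\[
2n+3-\min\{\kappa-2,\ \gamma-1\},
\]
where $\kappa$ is the vertex connectivity and $\gamma$ is the least number of edges whose deletion destroys rigidity. More generally, we give a combinatorial formula for the dimension of the set of realizations in which two prescribed lines are skew. We also find the exact codimension of the set of planar embeddings of a graph that are not globally rigid, and of the set of those in which a prescribed pair of vertices is not globally linked.
\end{abstract}

\section{Introduction}

A \emph{configuration} is a family $L=(\ell_i)_{i\in V}$ of $n\ge2$ pairwise distinct lines in complex projective $3$-space. Its \emph{intersection graph} $G_L$ has vertex set $V$, and an edge for each pair of lines that meet. We call $L$ a \emph{realization} of $G=(V,E)$ if $G\subset G_L$. Configurations of concurrent lines and configurations of coplanar lines realize every graph, and they form a set of dimension $2n+3$. All other realizations will be called \emph{exceptional}. They are the ones that contain two skew lines.

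How large is the set of exceptional realizations of $G$? It is never empty unless $G$ is complete, as the following example of Raz~\cite{Raz} shows. Let $u,v$ be non-adjacent, and take a point $o$ on a plane $\Pi$. Let $\ell_u$ contain $o$ without lying in $\Pi$, let $\ell_v$ lie in $\Pi$ without containing $o$, and let all other lines lie in $\Pi$ and contain $o$. We refer to this as the \emph{pencil configuration}. The main theorem of~\cite{Raz} says that the exceptional realizations of a non-complete graph have dimension at most $2n+2$ if and only if it is a \emph{Hendrickson graph}, that is, it is $3$-connected and stays rigid in the plane after the deletion of any edge.

Hollering, Mazzucchelli, Parisi and Sturmfels~\cite{HMPS} have since computed the dimension of the whole incidence variety of any graph, and characterized when it is irreducible or a complete intersection. They also decomposed it for small graphs and for families such as wheels and outerplanar graphs~\cite{HMPS,HMPS2}. For a Hendrickson graph, however, the exceptional components are not the largest ones, so the dimension of the whole variety does not detect them.

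In this paper we answer the question for all graphs. If $G$ is rigid and not complete, its exceptional realizations have dimension exactly
\[
2n+3-\min\{\kappa(G)-2,\ \gamma(G)-1\},
\]
where $\kappa(G)$ is the vertex connectivity and $\gamma(G)$ is the least number of edges whose deletion leaves a non-rigid graph (Theorem~\ref{thm:global}). Hendrickson graphs are those with $\kappa\ge3$ and $\gamma\ge2$, so Raz's theorem tells when the minimum is positive. We derive the formula from a finer one, Theorem~\ref{thm:pair}. For an arbitrary graph and any non-adjacent $u,v$, it gives the dimension of the set of realizations in which $\ell_u$ and $\ell_v$ are skew. Both formulas hold for real lines too. One should not expect a comparable description when \emph{all} non-adjacent pairs are required to be skew, since recognizing intersection graphs of lines in $\R^3$ is $\exists\R$-complete~\cite{Car}.

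As in~\cite{Raz}, the Elekes--Sharir transformation~\cite{ES} relates these results to embeddings of graphs in the plane. Generic global rigidity in the plane was characterized by Hendrickson, Connelly, and Jackson and Jord\'an~\cite{Hen,Con,JJ}. Recently Jord\'an and Tanigawa~\cite{JT}, completing work of Jackson, Jord\'an and Szabadka~\cite{JJS}, characterized the pairs of vertices whose distance is determined by the edge lengths in every generic embedding. These theorems decide whether certain sets of bad embeddings have positive codimension. Theorem~\ref{thm:plane} computes the codimension. Its proof uses~\cite{JT} for the case of codimension zero. Our results on lines use neither~\cite{JT} nor the construction of Hendrickson graphs in~\cite{JJ}.

The main step is to count degrees of freedom along an $st$-ordering of the vertices and along its reverse, and to add the two counts (Lemma~\ref{lem:core}). It is in the spirit of Vill\'anyi's averaging over vertex orderings~\cite{Vil}. The vertices at which the count fails are removed by induction; they are close relatives of the reducible vertices of~\cite{JT}. Our formula for a pair is modelled on the rank formula of Lov\'asz and Yemini~\cite{LY}.

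\section{Configurations and their codimension}\label{sec:conf}

Let $\Gr$ be the Grassmannian of lines in projective $3$-space, a smooth variety of dimension $4$. For non-adjacent vertices $u\ne v$ of $G=(V,E)$, let $S_G(u,v)\subset\Gr^V$ be the set of realizations of $G$ with $\ell_u,\ell_v$ skew. The union $S_G$ of these sets is the set of exceptional realizations. All these sets are constructible and defined over $\Q$. They are projectively invariant, so their dimensions are unchanged if one uses only the non-horizontal lines of $\C^3$, as in~\cite{Raz}.

We measure dimension by transcendence degree over $\Q$, denoted $\td$; the facts we need are in the Appendix. For a configuration $L$ and $U\subset V$, put
\[
r_L(U):=4|U|-\td\big((\ell_i)_{i\in U}\big)\ge0,\qquad r(L):=r_L(V).
\]
By Lemma~\ref{app:td},
\begin{equation}\label{eq:dim}
\dim S_G(u,v)=4n-\min\{r(L)\mid L\in S_G(u,v)\}.
\end{equation}
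The real dimension $\dim_\R S_G(u,v)$ of the set of real points is given by the same expression with $L$ real. Since transcendence degree is submodular,
\begin{equation}\label{eq:super}
r_L(U_1\cup U_2)\ge r_L(U_1)+r_L(U_2)-r_L(U_1\cap U_2).
\end{equation}

We write $N(w)$ for the set of neighbors of $w$, and $\kappa_G(u,v)$ for the least size of a set of vertices, other than $u$ and $v$, that separates $u$ from $v$. Such a set of least size can be written as $A\cap B$, where $A\cup B=V$, $u\notin B$, $v\notin A$, and every edge lies inside $A$ or inside $B$. We call $(A,B)$ a \emph{minimum separation}.

\begin{definition}
The \emph{weight} of a set $N$ of vertices of $G$ is $\omega(N):=\min\{|N|,2\}$ if $N$ is a clique, and $\omega(N):=\min\{|N|,3\}$ otherwise. The weight of a vertex is $\omega_G(w):=\omega(N(w))$. A vertex $w$ is \emph{light} if $|N(w)|\le3$, or if $N(w)$ becomes a clique after removing at most one vertex.
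\end{definition}

\begin{lemma}\label{lem:gain}
Let $L$ be a configuration, $G=G_L$, and $w\notin U\subset V$. Then
\[
r_L(U\cup\{w\})\ge r_L(U)+\omega(N(w)\cap U).
\]
\end{lemma}
\begin{proof}
Put $N=N(w)\cap U$. By Lemma~\ref{app:td}, it suffices to show that the lines meeting all $\ell_i$, $i\in N$, form a variety of dimension at most $4-\omega(N)$. The lines that meet one given line have dimension $3$, and those that meet two have dimension $2$. If $\omega(N)=3$, then $N$ contains distinct $a,b,c$ with $\ell_a,\ell_b$ skew. The transversals of $\ell_a,\ell_b$ form the irreducible surface $\ell_a\times\ell_b$, so we need only one transversal that misses $\ell_c$. If there were none, then $\ell_c$ would lie in the plane spanned by $x$ and $\ell_b$ for every $x\in\ell_a\setminus\ell_c$. This would force $\ell_c=\ell_b$.
\end{proof}

At a light vertex there is a converse, even over the reals.

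\begin{lemma}\label{lem:extend}
Let $w$ be a light vertex of a graph $G$. Every real realization $L'$ of $G-w$ extends to a real realization of $G$ with $\td(\ell_w/L')\ge4-\omega_G(w)$.
\end{lemma}
\begin{proof}
We claim that the real lines meeting all $\ell_i$, $i\in N(w)$, form a set of dimension at least $4-\omega_G(w)$. This is clear if $|N(w)|\le2$. Two or more real lines that pairwise meet share a real point or a real plane. The real lines through that point, or in that plane, form a real projective plane in Pl\"ucker coordinates, and meeting one further line is a linear condition on it. This proves the claim unless we are given exactly three lines, which are pairwise skew. In that case a real transversal passes through each real point of the first line, and the claim holds again.

Now choose $\ell_w$ by Lemma~\ref{app:td}. It differs from the lines of $L'$, because $\td(\ell_w/L')\ge1$.
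\end{proof}

The next lemma treats configurations with almost no light vertices. We use the theorem of Lempel, Even and Cederbaum~\cite{LEC} that a $2$-connected graph has an \emph{$st$-ordering} starting at any given vertex. This is an ordering in which every vertex, except the first and the last, has both an earlier and a later neighbor.

\begin{lemma}\label{lem:core}
Let $L$ be a configuration of $n$ lines with $\ell_u,\ell_v$ skew, and let $G=G_L$. Suppose that $H=G-\{u,v\}$ is $2$-connected and that at most one vertex of $H$ is light in $G$. Then
\[
r(L)\ge 2n-5+\kappa_G(u,v).
\]
\end{lemma}
\begin{proof}
Let $Z_u$ be the set of neighbors of $u$ that have a neighbor outside $N(u)\cup\{u\}$. On any path from $u$ to $v$, the last vertex in $N(u)\cup\{u\}$ belongs to $Z_u$. Hence $|Z_u|\ge\kappa_G(u,v)$. Define $Z_v$ symmetrically, and let $e(w)\in\{0,1,2\}$ count how many of $Z_u,Z_v$ contain $w$. Then $\sum_{w\in H}e(w)\ge2\kappa_G(u,v)$.

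Take an $st$-ordering of $H$ in which only the first vertex may be light. For $w\in H$, let $P$ and $Q$ be its sets of earlier and later neighbors in $H$, let $T=N(w)\cap\{u,v\}$, and put
\[
\sigma(w):=\omega(T\cup P)+\omega(T\cup Q).
\]
Note that $e(w)\le|T|$. Start from $\{u,v\}$ and add the vertices of $H$ one at a time, once in the chosen order and once in the reverse order. Lemma~\ref{lem:gain} gives
\[
2r(L)\ge\sum_{w\in H}\sigma(w).
\]

Let $w$ be neither first nor last, so that $P,Q\neq\emptyset$. Since $w$ is not light,
\begin{equation}\label{eq:heavy}
\omega(N(w)\setminus\{x\})=3\quad\text{for every }x\in N(w).
\end{equation}
We claim that $\sigma(w)\ge4+e(w)$.
\begin{itemize}
\item Suppose $T=\emptyset$. If $|P|,|Q|\ge2$, both terms of $\sigma(w)$ are at least $2$. Otherwise they are $1$ and $3$, by~\eqref{eq:heavy}.
\item Suppose $T=\{u,v\}$. Both terms equal $3$, since $u,v$ are not adjacent.
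\item Suppose $|T|=1$, say $T=\{u\}$. Both terms are at least $2$, which suffices unless $w\in Z_u$. In that case $w$ has a neighbor $x\in H$ not adjacent to $u$, say $x\in Q$. If $|Q|\ge2$, then $\omega(T\cup Q)=3$. If $Q=\{x\}$, then $\omega(T\cup P)=3$ by~\eqref{eq:heavy}.
\end{itemize}
The last vertex is not light, so it has $\sigma(w)=3+|T|\ge3+e(w)$. The first has at least two neighbors in $H$, so it has $\sigma(w)\ge|T|+2\ge2+e(w)$. Altogether
\[
2r(L)\ge4(n-2)-3+2\kappa_G(u,v).
\]
The lemma follows because $r(L)$ is an integer.
\end{proof}

\section{Realizations with a prescribed skew pair}\label{sec:pair}

In this section we fix two vertices $u,v$, and no graph or edge set contains the edge $uv$. We regard an edge set $F$ as a graph on the set $V(F)$ of its endpoints.

\begin{definition}
A nonempty edge set $F$ is \emph{special} if $u,v\in V(F)$, and \emph{ordinary} otherwise. Its \emph{cost} is
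\[
c(F):=\begin{cases}2|V(F)|-3&\text{if $F$ is ordinary,}\\ 2|V(F)|-5+\kappa_F(u,v)&\text{if $F$ is special.}\end{cases}
\]
We let $\tau(G)=\tau_{uv}(G)$ be the minimum of $\sum_i c(F_i)$ over all partitions of the edge set of $G$ into nonempty parts $F_i$. It is $0$ if $G$ has no edges.
\end{definition}

\begin{theorem}\label{thm:pair}
For every graph $G$ on $n$ vertices and every pair $u,v$ of non-adjacent vertices,
\[
\dim S_G(u,v)=\dim_\R S_G(u,v)=4n-\tau_{uv}(G).
\]
\end{theorem}

We first collect some properties of the cost. For $\emptyset\ne F'\subset F$ we have
\begin{equation}\label{eq:mono}
c(F)\ge c(F')+2\,\big|V(F)\setminus(V(F')\cup\{u,v\})\big|.
\end{equation}
This is immediate if both sets are ordinary or both are special. In the remaining case it holds because $V(F)\setminus V(F')$ contains $u$ or $v$. Since a single edge has cost $1$, we get
\begin{equation}\label{eq:edge}
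\tau(G)\le\tau(G+e)\le\tau(G)+1.
\end{equation}

\begin{lemma}\label{lem:glue}
If $F_1$ and $F_2$ share an edge, then $c(F_1\cup F_2)\le c(F_1)+c(F_2)-1$.
\end{lemma}
\begin{proof}
Put $F=F_1\cup F_2$, $W=V(F_1)\cap V(F_2)$ and $s=|W|\ge2$. The claim is clear if $F$ is ordinary. So let $F$ be special, and put $k=\kappa_F(u,v)$. When $F_i$ is special, let $Z_i$ be a smallest set separating $u$ from $v$ in $F_i$.

If both $F_i$ are ordinary, we need $k\le2s-2$. Here $W$ avoids $u,v$ and separates them, so $k\le s\le 2s-2$.

If $F_1$ is special and $F_2$ is ordinary, we need $k\le|Z_1|+2s-4$. On a path from $u$ to $v$ in $F$, each maximal stretch of edges outside $F_1$ joins two vertices of $W$. If $s=2$, such a stretch can be replaced by the shared edge, so $Z_1$ separates $u$ from $v$ in $F$. If $s\ge3$, add to $Z_1$ some $s-1$ vertices of $W\setminus\{u,v\}$. This gives a separating set, and $s-1\le2s-4$.

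If both $F_i$ are special, we need $k\le|Z_1|+|Z_2|+2s-6$. If $s\ge4$, use the separating set $Z_1\cup Z_2\cup(W\setminus\{u,v\})$. Otherwise $W=\{u,v,x\}$, and we may assume that the shared edge is $ux$. A path from $u$ to $v$ that avoids $x$ lies in one $F_i$. So does a path through $x$, once its initial part is replaced by the edge $ux$. Thus $Z_1\cup Z_2$ separates $u$ from $v$.
\end{proof}

\begin{lemma}\label{lem:light}
{\rm(a)} Take a partition of minimum cost that has as few parts as possible. Then each part $F$ contains every edge of $G$ with both ends in $V(F)$, and the edges of each clique lie in a single part.

{\rm(b)} If $w\ne u,v$ is light, then $\tau(G)\le\tau(G-w)+\omega_G(w)$.
\end{lemma}
\begin{proof}
(a) Suppose that an edge $e$ of another part $F'$ has both ends in $V(F)$. Then $c(F+e)\le c(F)+1$, and Lemma~\ref{lem:glue} gives $c(F\cup F')\le c(F)+c(F')$. So the two parts could be merged, a contradiction. Consequently, a triangle not contained in one part has its edges in three distinct parts $F_1,F_2,F_3$. A triangle is ordinary and has cost $3$. Adding the three parts to it one by one, Lemma~\ref{lem:glue} gives $c(F_1\cup F_2\cup F_3)\le3+\sum_i(c(F_i)-1)$, and again we could merge. Hence every triangle, and therefore every clique, lies in one part.

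(b) If $|N(w)|\le2$, use~\eqref{eq:edge}. If $N(w)$ is a larger clique, apply (a) to $G-w$ and add the edges at $w$ to the part $F$ that contains this clique. The cost grows by exactly $2$. Indeed, a path through $w$ can be shortcut by an edge of $F$, so if $F$ is special then $\kappa_F(u,v)$ does not change. In all other cases $\omega_G(w)=3$, and deleting a suitable edge at $w$ leads to one of the cases just treated. We conclude by~\eqref{eq:edge}.
\end{proof}

\begin{proposition}\label{prop:key}
Let $L$ be a configuration of $n$ lines with $\ell_u,\ell_v$ skew. Then $\tau(G_L)\le r(L)$. Moreover, if $n\ge3$, there is a graph $G'\supset G_L$ on the same vertices, without the edge $uv$, that has a light vertex $w\ne u,v$ with
\begin{equation}\label{eq:key}
\tau(G'-w)+\omega_{G'}(w)\le r(L).
\end{equation}
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=2$ being trivial. For $n\ge3$ the first assertion follows from the second, by~\eqref{eq:edge} and Lemma~\ref{lem:light}(b). Write $G=G_L$. If $G$ has a light vertex $w\ne u,v$, then~\eqref{eq:key} holds for $G'=G$, by the induction hypothesis and Lemma~\ref{lem:gain}. So assume that it has none.

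Then $H=G-\{u,v\}$ has minimum degree at least $2$. Let $H_0$ be a block of $H$ that contains at most one cut vertex of $H$. By the degree bound, $H_0$ is $2$-connected. Let $z$ be the cut vertex, or any vertex of $H_0$ if there is none. Put
\[
V_1=(V\setminus V(H_0))\cup\{z\},\qquad V_2=V(H_0)\cup\{u,v\},
\]
and let $m=|V_2|$, $k=\kappa_{G[V_2]}(u,v)$ and $t=|N(z)\cap\{u,v\}|$. The vertices of $H_0-z$ have all their neighbors in $V_2$, so they are not light in $G[V_2]$. Lemma~\ref{lem:core} therefore gives $r_L(V_2)\ge2m-5+k$.

We may assume that $r_L(\{u,v,z\})\le t$. To see this, replace $L$ by $gL$, where $g\in{\rm GL}_4(\C)$ has entries algebraically independent over $\Q(L)$. This preserves $G_L$. It does not increase $r(L)$, since $\td(gL)\ge\td(gL/g)=\td(L)$. In a suitable basis of $\C^4$ we have $\ell_u=\langle e_1,e_2\rangle$ and $\ell_v=\langle e_3,e_4\rangle$, and $\ell_z$ is one of
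\[
\langle e_1+e_3,e_2+e_4\rangle,\quad \langle e_1,e_2+e_4\rangle,\quad \langle e_3,e_2+e_4\rangle,\quad \langle e_1,e_3\rangle,
\]
according to which of $\ell_u,\ell_v$ it meets. So the orbit of this triple consists of all triples with the same intersection graph, and has dimension $12-t$. The image of the triple under $g$ is a generic point of the orbit, as required.

Now~\eqref{eq:super} and the induction hypothesis for $V_1$ give
\begin{equation}\label{eq:block}
r(L)\ge\tau(G[V_1])+2m-5+k-t.
\end{equation}
Let $(A,B)$ be a minimum separation of $G[V_2]$, and put $Z=A\cap B$. By symmetry we may assume $z\in A$. Let $j=1$ if $z\in Z$, and $j=0$ otherwise. Define $G'$ by completing $A$ and $B$ to cliques. We build $G'$ from $G[V_1]$ in three stages.
\begin{enumerate}
\item Add the $1+j-t$ missing edges of $G'$ between $z$ and $\{u,v\}$.
\item Add the $k-j$ vertices of $Z\setminus\{z\}$ one at a time. When such a vertex is added, all its neighbors except $v$ lie in the clique $A$. So it is light, of weight at most $3$.
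\item Add the remaining $m-3-(k-j)$ vertices one at a time. Each has all its neighbors in $A$ or all in $B$. So it is light, of weight at most $2$.
\end{enumerate}
The number of edges added in the first stage, plus the weights in the other two, is at most
\[
(1+j-t)+3(k-j)+2(m-3-k+j)=2m-5+k-t.
\]
Let $w$ be the last vertex added. Applying~\eqref{eq:edge} and Lemma~\ref{lem:light}(b) to all earlier steps, and comparing with~\eqref{eq:block}, we obtain~\eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pair}}

For $L\in S_G(u,v)$ we have $r(L)\ge\tau(G_L)\ge\tau(G)$, by Proposition~\ref{prop:key}. Hence
\[
\dim_\R S_G(u,v)\le\dim S_G(u,v)\le4n-\tau(G).
\]

For the opposite inequality over $\C$, let $L_0$ be the pencil configuration from the introduction, and take a partition of minimum cost. To each part $F$ we attach an irreducible closed set $Y_F\subset\Gr^V$ of codimension $c(F)$, which contains $L_0$ and on which all the incidences prescribed by $F$ hold. Write $m=|V(F)|$.

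If $v\notin V(F)$, we require the lines indexed by $V(F)$ to be concurrent. If $v\in V(F)$ and $u\notin V(F)$, we require them to be coplanar. In both cases the codimension is $4m-(2m+3)=c(F)$. If $F$ is special, take a minimum separation $(A,B)$ of $F$, with $k=|A\cap B|$. We require that there be a point and a plane through it, such that the lines of $A$ contain the point and the lines of $B$ lie in the plane. There are $5$ parameters for the point and plane, one for each line of $A\cap B$, and two for each other line of $V(F)$. Since $|A|,|B|\ge2$, a general choice of these lines determines the point and the plane. The codimension is thus $4m-(5+2m-k)=c(F)$.

By Lemma~\ref{app:dim}, a component of $\bigcap_F Y_F$ through $L_0$ has codimension at most $\tau(G)$. On this component, the conditions that the lines be distinct and that $\ell_u,\ell_v$ be skew define an open set that contains $L_0$. This open set lies in $S_G(u,v)$. Therefore $\dim S_G(u,v)=4n-\tau(G)$.

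For $n\ge3$ we can now apply Proposition~\ref{prop:key} to some $L\in S_G(u,v)$ with $r(L)=\tau(G)$. Together with~\eqref{eq:edge} and Lemma~\ref{lem:light}(b), it yields a graph $G'\supset G$ and a light vertex $w\ne u,v$ of $G'$ such that
\begin{equation}\label{eq:tight}
\tau(G)=\tau(G')=\tau(G'-w)+\omega_{G'}(w).
\end{equation}

Finally, we show by induction on $n$ that $S_G(u,v)$ contains a real $L$ with $r(L)\le\tau(G)$. For $n=2$, take two generic real lines. For $n\ge3$, take $G'$ and $w$ as in~\eqref{eq:tight}, apply the induction hypothesis to $G'-w$, and extend by Lemma~\ref{lem:extend}. This proves the assertion about the real dimension.
\hfill$\square$

\section{Rigid graphs}\label{sec:rigid}

For $p\in(\R^2)^V$, let $f_G(p)=(\|p_i-p_j\|^2)_{ij\in E}$. The \emph{rigidity matroid} is the row matroid of the Jacobian of $f_G$ at a generic point, and $\rk$ denotes its rank function. Every nonempty edge set satisfies $\rk(F)\le2|V(F)|-3$. The graph $G$ is \emph{rigid} if $\rk(G)=2n-3$, or equivalently if it has a spanning Laman subgraph. Lov\'asz and Yemini~\cite{LY} proved that
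\begin{equation}\label{eq:LY}
\rk(G)=\min\sum_i(2|V(F_i)|-3),
\end{equation}
where the minimum is over the partitions of $E$ into nonempty parts. For a rigid graph, $\gamma(G)$ is the least number of edges whose deletion leaves a non-rigid graph.

\begin{theorem}\label{thm:global}
Let $G$ be a non-complete graph on $n$ vertices. If $G$ is rigid, then
\[
\dim S_G=\dim_\R S_G=2n+3-\min\{\kappa(G)-2,\ \gamma(G)-1\}.
\]
If $G$ is not rigid, both dimensions equal $4n-\rk(G)$.
\end{theorem}

For example, $K_5$ minus an edge has $\kappa=3$ and $\gamma=2$. The theorem gives dimension $12$, in agreement with the computation in~\cite{HMPS}. The graph $K_{4,4}$ has $\kappa=4$ and $\gamma=3$. The resulting dimension $17$ is attained by taking four lines from each ruling of a quadric, and it exceeds the naive count $4n-|E|=16$.

A \emph{cover} of $G$ is a family of vertex sets $X_i$, each of size at least $2$, such that every edge lies inside one of them. Its \emph{value} is $\sum_i(2|X_i|-3)$, which is at least $\rk(G)$. Every nonempty edge set $F$ as in Section~\ref{sec:pair} has a cover of value at most $c(F)$ by subsets of $V(F)$. Indeed, if $F$ is special with $\kappa_F(u,v)\le1$, take the two sides of a minimum separation, and otherwise take $V(F)$ itself. In particular,
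\begin{equation}\label{eq:rank}
c(F)\ge\rk(F),\qquad \tau_{uv}(G)\ge\rk(G).
\end{equation}

The following count is a variant of one in~\cite{LY}.

\begin{lemma}\label{lem:cover}
Let $G$ be $k$-connected, with $k\ge3$. A cover of $G$ by proper subsets of $V$ of size at least $3$ has value at least $2n-4+k$.
\end{lemma}
\begin{proof}
Let $m_x\ge1$ be the number of sets that contain the vertex $x$. Put $P=\{x\mid m_x\ge2\}$ and $a_i=|X_i\cap P|$. If $X_i\not\subset P$, then $X_i\cap P$ separates $X_i\setminus P$ from $V\setminus X_i$, so $a_i\ge k$. In particular $a_i\ge3$ for all $i$. If $P\ne V$, the value is
\[
2(n-|P|)+\sum_ia_i+\sum_i(a_i-3)\ge2n+k-3.
\]
If $P=V$, choose $x$ with $m_x$ least, and put $b=\sum_i(|X_i|-3)$. Then $k\le\deg x\le2m_x+b$, and the value is
\[
2n+\sum_y(m_y-2)+b\ge2n+2(m_x-2)+b\ge2n-4+k.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

Let $\tau_*$ be the minimum of $\tau_{uv}(G)$ over all non-adjacent pairs. By Theorem~\ref{thm:pair}, both dimensions equal $4n-\tau_*$.

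Suppose that $G$ is not rigid, and take an optimal partition in~\eqref{eq:LY}. The sets $V(F_i)$ do not cover $K_n$, so some pair $u,v$ lies in none of them. All parts are ordinary for this pair, and~\eqref{eq:rank} gives $\tau_*=\rk(G)$.

Now let $G$ be rigid, and write $\tau_*=2n-3+\delta$, where $\delta\ge0$ by~\eqref{eq:rank}. We must prove that $\delta=\min\{\kappa-2,\gamma-1\}$.

Choosing a pair with $\kappa_G(u,v)=\kappa$ and the partition with one part, we get $\delta\le\kappa-2$. To prove $\delta\le\gamma-1$ we may therefore assume $\gamma\le\kappa-2\le n-4$. Let $D$ be a set of $\gamma$ edges with $\rk(G-D)\le2n-4$, and take an optimal partition of $E\setminus D$ in~\eqref{eq:LY}. Deleting at most $n-3$ edges from $K_n$ leaves a rigid graph. (An endpoint of a deleted edge still has degree at least $2$; remove it and use induction.) Hence some edge $uv$ of $K_n-D$ lies in no $V(F_i)$. Then $uv\notin E$ and all parts are ordinary. Adding the edges of $D$ as singleton parts gives $\tau_{uv}(G)\le2n-4+\gamma$, so $\delta\le\gamma-1$.

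Suppose, for a contradiction, that $\kappa\ge\delta+3$ and $\gamma\ge\delta+2$. Take a pair attaining $\tau_*$ and a partition as in Lemma~\ref{lem:light}(a). A part with $V(F)=V$ would be all of $E$, and would cost at least $2n-5+\kappa>\tau_*$. So every $V(F)$ is a proper subset of $V$. By the observation preceding~\eqref{eq:rank}, $G$ has a cover by proper subsets of value at most $2n-3+\delta$.

Let $e$ be the number of two-element sets in this cover. If $e\ge\delta+1$, discard $\delta+1$ of them and delete the edges inside them. The remaining graph has rank at most $2n-4$, contrary to $\gamma\ge\delta+2$. If $e\le\delta$, do the same with all $e$ of them. The remaining graph is $k$-connected for $k=\delta+3-e\ge3$, and the remaining cover has value at most $2n-6+k$. This contradicts Lemma~\ref{lem:cover}.
\hfill$\square$

\section{Exceptional planar embeddings}\label{sec:plane}

An \emph{embedding} of $G$ is an injective map $p:V\to\R^2$. For non-adjacent $u,v$, let $\Sigma_G(u,v)$ be the set of embeddings in which $u,v$ are \emph{not globally linked}. This means that some $q:V\to\R^2$, which we call a \emph{witness}, satisfies
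\[
f_G(q)=f_G(p),\qquad \|q_u-q_v\|\ne\|p_u-p_v\|.
\]
The union $\Sigma_G$ of these sets consists of the embeddings that are not globally rigid. All these sets are semialgebraic and defined over $\Q$.

\begin{theorem}\label{thm:plane}
For every graph $G$ on $n$ vertices and all non-adjacent $u,v$, the set $\Sigma_G(u,v)$ has codimension exactly $\tau_{uv}(G)-\rk(G)$ in $\R^{2n}$. In particular, if $G$ is rigid and not complete, then $\Sigma_G$ has codimension exactly
\[
\min\{\kappa(G)-2,\ \gamma(G)-1\}.
\]
\end{theorem}

\subsection{Pairs of embeddings as configurations of lines}

We use the following form of the Elekes--Sharir transformation~\cite{ES,Raz}. To $x,y\in\C^2$ we assign the line $\ell_{x,y}$ parametrized by $(a,b,0)+t(c,d,1)$, where
\[
(a,b,c,d)=(x_1+y_1,\ x_2+y_2,\ y_2-x_2,\ x_1-y_1).
\]
This identifies $\C^2\times\C^2$, over $\Q$, with the open set of non-horizontal lines in $\Gr$. Two such lines meet in projective space exactly when $(a-a')(d-d')=(b-b')(c-c')$. Writing $\|x\|^2=x_1^2+x_2^2$ also for complex $x$, this becomes
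\begin{equation}\label{eq:ES}
\ell_{x,y}\cap\ell_{x',y'}\ne\emptyset\iff\|x-x'\|^2=\|y-y'\|^2.
\end{equation}

An \emph{$\mathcal R$-component} of $G$ is the subgraph formed by a connected component of its rigidity matroid. The rank of $G$ is the sum of the ranks of its $\mathcal R$-components. An $\mathcal R$-component with more than one edge is an induced subgraph, and it is rigid and stays so after deleting any edge (see~\cite{JJ} and~\cite[Section 3]{JT}). We need the following part of the main theorem of~\cite{JT}.

\begin{theorem}[Jord\'an and Tanigawa]\label{thm:JT}
If no $\mathcal R$-component of $G$ contains both $u$ and $v$, then $\Sigma_G(u,v)$ contains an embedding whose coordinates are algebraically independent over $\Q$.
\end{theorem}

We also need a standard fact about pinned frameworks (compare~\cite{SSW}). We include a proof, since our pins need not be generic.

\begin{lemma}\label{lem:pin}
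Let $J$ be an independent set of $2|V_0|-3$ edges on $V_0\subset V$, and let $I$ be a set of further edges on $V$ with $I\cup J$ independent. Place $V_0$ in $\R^2$ by any injective map $s$, and place $V\setminus V_0$ by a map $y$ whose coordinates are algebraically independent over $\Q(s)$. Then the Jacobian of $f_I$ with respect to $y$ has rank $|I|$ at $(s,y)$.
\end{lemma}
\begin{proof}
We use induction on $m=|V\setminus V_0|$. Independence gives $|I|\le2m$, which settles $m=0$. For $m\ge1$, fewer than $2m$ edges have both ends outside $V_0$. The degrees of the vertices outside $V_0$ thus sum to less than $4m$, and one such vertex $x$ has degree at most $3$. If its degree is at most $2$, its edges have linearly independent directions, and we apply the induction hypothesis to $I-x$.

Otherwise let $a,b,c$ be its neighbors. Since $K_4$ is dependent, one of the three pairs among them, say $ab$, is not in the span of $(I-x)\cup J$. The induction hypothesis applies to $I'=(I-x)+ab$. The vertices $a,b$ are not both in $V_0$, so the positions of $a,b,c$ are not collinear. Move $x$ to the midpoint of $a$ and $b$. In any linear relation among the rows of $I$, the columns of $x$ force the coefficient of $xc$ to vanish and those of $xa,xb$ to agree. The sum of these two rows is half the row of $ab$. We obtain a relation among the rows of $I'$, which must be trivial. So the rows of $I$ are independent for this position of $x$, and hence for the generic one.
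\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane}}

The second assertion follows from the first and the value of $\tau_*$ found in Section~\ref{sec:rigid}. Fix $u,v$, and put $\eps(G)=\tau(G)-\rk(G)\ge0$.

Let $p\in\Sigma_G(u,v)$ have witness $q$. By Lemma~\ref{app:dim}, a component through $q$ of the complex fiber $f_G^{-1}(f_G(p))$ has dimension at least $2n-\rk(G)$. So there is a complex $q'$ in this fiber with $\|q'_u-q'_v\|^2\ne\|p_u-p_v\|^2$ and $\td(q'/p)\ge2n-\rk(G)$. The lines $\ell_{p_i,q'_i}$ are distinct, and by~\eqref{eq:ES} they form a point of $S_G(u,v)$. Theorem~\ref{thm:pair} gives $\td(p,q')\le4n-\tau(G)$. Hence $\td(p)\le2n-\eps(G)$.

It remains to find $p\in\Sigma_G(u,v)$ with $\td(p)\ge2n-\eps(G)$. We use induction on $n$, the case $n=2$ being trivial. For $G'$ as in~\eqref{eq:tight}, we have $\Sigma_{G'}(u,v)\subset\Sigma_G(u,v)$ and $\eps(G')\le\eps(G)$. So we may assume that $G$ itself has a light vertex $w\ne u,v$ with $\tau(G)=\tau(G-w)+\omega_G(w)$. By Theorem~\ref{thm:JT}, we may also assume that an $\mathcal R$-component $G_0=(V_0,E_0)$ contains $u$ and $v$. It has more than one edge, since $uv\notin E$.

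\medskip\noindent\emph{Case 1: $V_0=V$.}
Then $G=G_0$, and deleting one edge does not change the rank. After deleting a suitable edge at $w$, the remaining neighbors of $w$ form a clique or number at most two. It follows that $\rk(G)\le\rk(G-w)+2$, and so
\[
\eps(G)\ge\eps(G-w)+\omega_G(w)-2.
\]
Let $p'$ be given by the induction hypothesis for $G-w$. Together with a witness it defines a real $L'\in S_{G-w}(u,v)$. Extend $L'$ to $L$ by Lemma~\ref{lem:extend}.

Choose $g\in{\rm GL}_4(\Q)$ such that $gL=(\ell_{p_i,q_i})_{i\in V}$ with $p$ and $q$ both injective, and such that $\td(p|_{V-w})\ge\td(p')$. This is possible because each requirement holds at all rational points of a nonempty Zariski open set. For the last requirement this is Lemma~\ref{app:spec}. For the others it holds because ${\rm GL}_4$ is transitive on pairs of skew lines and on pairs of distinct meeting lines, and both kinds of pair occur with $x\ne x'$ and $y\ne y'$ in~\eqref{eq:ES}.

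Now $p\in\Sigma_G(u,v)$, with witness $q$. As $w$ has at least two neighbors, $q_w$ lies on two circles with distinct centers that are defined over $\Q(L',p_w)$. So $q_w$ is algebraic over this field, and
\[
\td(p_w/p|_{V-w})\ge\td(p_w/L')=\td(\ell_w/L')\ge4-\omega_G(w).
\]
Therefore $\td(p)\ge2(n-1)-\eps(G-w)+4-\omega_G(w)\ge2n-\eps(G)$.

\medskip\noindent\emph{Case 2: $V_0\ne V$.}
Let $J$ and $I$ be bases of $E_0$ and of $E\setminus E_0$. Then $I\cup J$ is a basis of $E$, and $|J|=2|V_0|-3$. We first show that $\eps(G_0)\le\eps(G)$.

Let $F$ be a part of a partition of $E$ of minimum cost. If $F\cap E_0=\emptyset$, then $c(F)\ge|F\cap I|$ by~\eqref{eq:rank}. Otherwise $V(F)\cap V_0$ has at least two vertices. A basis of the complete graph on these vertices lies in the span of $J$, so its union with $F\cap I$ is independent. This gives $|F\cap I|\le2|V(F)\setminus V_0|$, and then $c(F)\ge c(F\cap E_0)+|F\cap I|$ by~\eqref{eq:mono}. Summing over the parts, $\tau(G)\ge\tau(G_0)+|I|$, which is the required inequality.

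Let $p^0$ be given by the induction hypothesis for $G_0$, with witness $q^0$. To extend this pair to $G$, we first bring its members close to each other by averaging (see~\cite{CW}). Put $s=(p^0+q^0)/2$ and $h=(p^0-q^0)/2$. For each $i\ne j$, at most one rotation of $q^0$ about the origin makes $s_i=s_j$. After applying a rotation with rational entries to $q^0$, we may thus assume that $s$ is injective. Define
\[
p(\lambda)=s+\lambda h,\qquad q(\lambda)=s-\lambda h.
\]
For all $i,j\in V_0$,
\[
\|p_i(\lambda)-p_j(\lambda)\|^2-\|q_i(\lambda)-q_j(\lambda)\|^2
=\lambda\big(\|p^0_i-p^0_j\|^2-\|q^0_i-q^0_j\|^2\big).
\]
So for small $\lambda\ne0$ we have $p(\lambda)\in\Sigma_{G_0}(u,v)$, with witness $q(\lambda)$. By Lemma~\ref{app:spec}, $\td(p(\lambda))\ge\td(p^0)$ for all but finitely many rational $\lambda$.

Choose $y:V\setminus V_0\to\R^2$ with coordinates algebraically independent over $\Q(p^0,q^0)$. By Lemma~\ref{lem:pin} and the implicit function theorem, for small $\lambda$ there is $y(\lambda)$, tending to $y$ as $\lambda\to0$, such that
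\[
f_I(q(\lambda),y(\lambda))=f_I(p(\lambda),y).
\]
The map $f_I$ is a submersion at $(s,y)$, and the Jacobian of $f_{E\setminus E_0}$ has rank at most $|I|$ everywhere. Hence $f_{E\setminus E_0}$ is a function of $f_I$ near $(s,y)$. For small $\lambda\ne0$ it follows that $p=(p(\lambda),y)$ lies in $\Sigma_G(u,v)$, with witness $(q(\lambda),y(\lambda))$. For a suitable rational $\lambda$,
\[
\td(p)\ge2|V_0|-\eps(G_0)+2|V\setminus V_0|\ge2n-\eps(G).
\]
This finishes the induction.
\hfill$\square$

\section{Applications}

\subsection{Highly connected graphs}

From connectivity $6$ on, the connectivity alone determines the dimension up to one.

\begin{corollary}
Let $G$ be a non-complete graph with $\kappa(G)=k\ge6$. Then $\dim S_G$ is $2n+5-k$ or $2n+6-k$, and $\Sigma_G$ has codimension $k-2$ or $k-3$, respectively. Both cases occur for every $k\ge6$.
\end{corollary}
\begin{proof}
A $6$-connected graph stays rigid after the deletion of any three edges~\cite{LY}. Deleting an edge lowers the connectivity by at most one, so $\gamma(G)\ge k-2$. Now apply Theorems~\ref{thm:global} and~\ref{thm:plane}. The graph $K_{k+2}$ minus an edge has $\gamma\ge k-1$, and gives the first case. Two disjoint copies of $K_{k+1}$ joined by $k$ disjoint edges have $\gamma=k-2$, and give the second.
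\end{proof}

\subsection{Computing the dimension}

\begin{corollary}
The dimensions of $S_G$ and $\Sigma_G$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
The function $\rk$ is computable in polynomial time~\cite{LY}, so it suffices to compute $\tau_*$ for a non-complete rigid graph. For non-adjacent $u,v$, let $\rho_{uv}$ be the minimum of $\rk(F)+\rk(E\setminus F)$ over the sets $F\subset E$ that contain every edge at $u$ and no edge at $v$. This is the minimum of a submodular function, so it can be found in polynomial time~\cite{GLS}. By~\eqref{eq:LY}, $\rho_{uv}$ is the least cost of a partition with only ordinary parts. The proof of Theorem~\ref{thm:global} shows that $\tau_*$ is attained by such a partition or by the partition with one part. Hence $\tau_*=\min\{2n-5+\kappa(G),\ \min_{u,v}\rho_{uv}\}$.
\end{proof}

We do not know whether $\tau_{uv}(G)$ can be computed in polynomial time for a prescribed pair $u,v$.

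\appendix
\section{Facts about dimension}

For a tuple $x$ of numbers or lines, $\Q(x)$ is the field generated by its coordinates; for a line we take the ratios of its Pl\"ucker coordinates. We write $\td(x)$ for the transcendence degree of this field over $\Q$, and $\td(x/y)=\td(x,y)-\td(y)$. The first two lemmas are standard; see~\cite{BCR,Sha}.

\begin{lemma}\label{app:td}
The dimension of a nonempty constructible set defined over a finitely generated field $K\subset\C$ is the largest transcendence degree over $K$ of one of its points. The same holds for a nonempty semialgebraic set defined over a finitely generated field $K\subset\R$.
\end{lemma}

\begin{lemma}\label{app:dim}
In a smooth irreducible complex variety, every component of an intersection of irreducible closed sets has codimension at most the sum of their codimensions. If $f$ is a morphism on an irreducible complex variety $X$, then every component of a nonempty fiber has dimension at least $\dim X-\dim f(X)$.
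\end{lemma}

\begin{lemma}\label{app:spec}
Let $\phi(\theta,x)$ be a tuple of rational functions with rational coefficients. Fix a complex point $x$ and a rational point $\theta_0$ such that $\phi$ is defined at $(\theta_0,x)$. Then $\td\phi(\theta,x)\ge\td\phi(\theta_0,x)$ for all rational $\theta$ in a nonempty Zariski open set.
\end{lemma}
\begin{proof}
For rational $\theta$, the number $\td\phi(\theta,x)$ is the rank of the family of differentials $\sum_j\frac{\partial\phi_i}{\partial x_j}(\theta,x)\,dx_j$ in $\Omega_{\Q(x)/\Q}$. In a fixed basis, their coordinates are rational functions of $\theta$. A minor that is nonzero at $\theta_0$ is nonzero on a nonempty Zariski open set.
\end{proof}

\end{document}
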